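\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\title{All Bounded Closed-Form Traveling Waves of Degenerate Coupled Multi-KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traveling waves of the degenerate coupled $\ell$-KdV equation satisfy $(f')^2=P(f)$, where $P$ has degree $\ell+2$. For every $\ell\geq 3$ we determine all bounded waves that can be obtained by algebraic operations, integrations and exponentiations. The polynomials that carry them are in one-to-one correspondence with explicit symmetric plane diagrams. For odd $\ell$ these waves are exponentially decaying solitary waves and kinks. They form a countably infinite set, which we enumerate by degree. For $\ell=3$ there are exactly $\varphi(N)$ solitary waves of each degree $N\geq 3$, and exactly four in all are given by radicals. For $\ell=2m$ there are one-parameter families, including periodic ones, and exactly $2\binom{m}{\lfloor m/2\rfloor}$ algebraic solitary waves. Elliptic functions give no further solitary waves or kinks.\\

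\textbf{Keywords:} Traveling wave solution, Degenerate KdV system, Liouvillian function, Plane diagram.
\end{abstract}

\section{Introduction}

The degenerate coupled $\ell$-KdV equation \cite{AF,GP2} for the fields $u_1=u,u_2,\dots,u_\ell$ reads
\begin{equation}\label{sys}
u_{j,t}=u_ju_x+\tfrac12\,u\,u_{j,x}+u_{j+1,x},\qquad j=1,\dots,\ell,\qquad u_{\ell+1}=-\tfrac14u_{xx}.
\end{equation}
G\"urses and Pekcan found its traveling waves for $\ell=2$ in \cite{GP1}. In \cite{GP2} they reduced the general case to $(f')^2=P(f)$ and showed that the parity of $\ell$ decides whether vanishing boundary conditions can be met. For $\ell=3$ they obtained special solutions from Chebyshev's theorem on binomial integrals and from factorizations of $P$. One of these is an explicit solitary wave of $\mathrm{sech}^{2/3}$ shape.

Parametric solutions for small $\ell$ were given in \cite{LC}. Bolsinov, Konyaev and Matveev \cite{BKM} reduced the finite-gap solutions of a larger class of systems to hyperelliptic quadratures, and remarked that inverting these in elementary functions remains a nontrivial problem. Particular explicit solutions of equations of the form $(f')^2=P(f)$ are also known for kinks of field theories \cite{GMB} and for nonlinear springs \cite{Pil}.

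We first record which polynomials occur. Put $B=(-1)^{\ell-1}2^{2-\ell}$, and let $\mathcal P_\ell$ be the set of real polynomials of degree $\ell+2$ with leading coefficient $B$. Part (a) below is the one-phase case of the reduction in \cite{BKM}. Part (b) makes Theorem 1.1 of \cite{GP2} precise.

\begin{thm}\label{red}
{\rm (a)} The traveling wave solutions of \eqref{sys} with nonconstant $u=f(\xi)$, $\xi=x-ct$, correspond bijectively to the pairs $(P,f)$ with $f$ nonconstant and
\begin{equation}\label{ode}
(f')^2=P(f),\qquad f''=\tfrac12P_f(f),\qquad P\in\mathcal P_\ell .
\end{equation}
Here $P=B(f^{\ell+2}+2\ell cf^{\ell+1}+\cdots)$, and every $u_j$ is a polynomial in $f$.

{\rm (b)} Let $\ell\geq2$. Such a solution on the whole line, with all fields tending to zero at one end, exists if and only if $\ell$ is odd and $c>0$. At the other end $f\to-2c$, so it never vanishes at both ends.
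\end{thm}

\pf Put $s=c+f/2$. Then \eqref{sys} becomes $u_{j+1}'=-(su_j'+2s'u_j)$. Integrating successively gives
$$u_j=\frac{d}{ds}(sG_j),\qquad G_1=s-2c,\qquad G_{j+1}=-sG_j+g_{j+1},$$
with arbitrary constants $g_j$. Since $u_{\ell+1}=-f''/4$, one more integration gives \eqref{ode} with $P=16G_{\ell+2}$. Its two highest coefficients are as stated. The others correspond bijectively to $g_2,\dots,g_{\ell+2}$. This proves (a).

If the fields tend to zero, then $f''$ and $(f')^2$ have limits, which must be zero. These conditions determine the $g_j$ one after another. They are satisfied by $G_j=-(-s)^{j-2}(s-c)^2$, $j\geq2$, so $P=Bf^2(f+2c)^\ell$. For even $\ell$ we have $P\leq0$. For odd $\ell$, solutions with $f>\max(0,-2c)$ blow up at a finite $\xi$. The only other interval with $P>0$ is $(-2c,0)$, for $c>0$. Both of its ends are multiple zeros, so it carries a kink. $\Box$

\medskip
In this work we decide which $P$ can be solved in closed form. From now on $\ell\geq3$, and a \emph{wave} is a bounded nonconstant solution of \eqref{ode}. We count waves and polynomials up to the \emph{equivalence}
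$$f(\xi)\mapsto\alpha f(\pm\alpha^{\ell/2}\xi+\xi_0)+\gamma,\qquad P(f)\mapsto\alpha^{\ell+2}P\Big(\frac{f-\gamma}{\alpha}\Big),\qquad \alpha>0,\quad \gamma,\xi_0\in\mathbb R.$$
Closed form means Liouvillian (Definition \ref{cf}). This includes all elementary functions.

\begin{thm}\label{main}
After a shift of $\xi$, every closed-form wave satisfies one of the equations
\begin{equation}\label{three}
T(f)=\pm\cosh k\xi,\qquad T(f)=\xi^2,\qquad T(f)=\cos\kappa\xi,
\end{equation}
with a real rational function $T$. The polynomials of these three types are classified by the diagrams of Theorems \ref{hyp}, \ref{alg} and \ref{trig}. In particular:

{\rm (i)} For odd $\ell$ only the first type occurs. It consists of countably infinitely many classes, enumerated by \eqref{count}.

{\rm (ii)} For $\ell=2m$ the first and third types form one-parameter families. The second type is finite and contains exactly $2\binom{m}{\lfloor m/2\rfloor}$ solitary waves.

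{\rm (iii)} Admitting elliptic functions adds no solitary wave and no kink.
\end{thm}

The tools have known origins. The criterion for Liouvillian solutions goes back to Rosenlicht \cite{Ros}; see also \cite{NPT}. Plane graphs were related to the Pell--Abel equation by Pakovitch \cite{Pak} and by Bogatyrev and Gendron \cite{BG}. Gluing cylinders to a graph is a standard construction \cite{Str,MP}. Our contribution is the classification of the real waves for all $\ell$, with the resulting parity statements, counts and obstruction to radicals.

The paper is arranged as follows. Sec.~2 reduces the problem to one about rational functions. Sec.~3 contains the classification. In Sec.~4 we work out the case $\ell=3$ and give explicit solutions. There we also determine, for $\ell=3$ and $4$, all waves whose quadrature is elementary. Two proofs are placed in Appendices A and B.

\section{General Waves of Closed Form}

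\subsection{Zeros of $P(f)$ and Types of Waves}

A wave fills an interval between consecutive real zeros of $P$ on which $P>0$. It is periodic if both zeros are simple, and a kink if both are multiple. Otherwise it is solitary: a wave of \emph{depression} if the left zero is simple, and of \emph{elevation} if the right one is.

Every $P\in\mathcal P_\ell$ is negative near $f=-\infty$. Hence a polynomial that carries a wave has a real zero of odd multiplicity and is not a square in $\C(f)$. Let $C$ be the compact Riemann surface of $y^2=P(f)$, let $\iota$ be the involution $y\mapsto-y$, and put $\omega=df/y$. Along a wave, $\omega=d\xi$.

\begin{defi}\label{cf}
A wave has closed form if it lies in the last member of a tower $\C=K_0\subset K_1\subset\dots\subset K_r$ of differential fields of meromorphic functions on a disc, where $K_{i+1}=K_i(\theta)$ and either $\theta$ is algebraic over $K_i$, or $\theta'\in K_i$, or $\theta'/\theta\in K_i$. To admit elliptic functions means to allow also the steps $K_{i+1}=K_i(\wp(h),\wp'(h))$ with $h\in K_i$.
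\end{defi}

\subsection{Reduction to a Rational Function}

\begin{pro}\label{crit}
A wave has closed form if and only if some nonconstant rational function $T(f)$ satisfies
$$\mathrm{(A)}\quad P\,T_f^2=4T\qquad\text{or}\qquad \mathrm{(E)}\quad P\,T_f^2=k^2(T^2-1),\quad k\in\C\setminus\{0\}.$$
For solitary waves and kinks the same holds when elliptic functions are admitted.
\end{pro}

\pf By Appendix A, closed form implies $\omega=dg$ or $k\omega=dR/R$, with $g$ or $R$ meromorphic on $C$. In the first case replace $g$ by its odd part under $\iota$ and put $T=g^2$. In the second case $R\cdot(R\circ\iota)$ is constant. Normalize it to $1$ and put $T=(R+R^{-1})/2$. Then $T$ is rational in $f$ and satisfies (A) or (E).

Conversely, put $g=yT_f/2$ or $R=T+yT_f/k$. Then $dg=\omega$ or $dR/R=k\omega$. So $f$ is algebraic over $\C(\xi)$ or over $\C(e^{k\xi})$. $\Box$

\medskip
We now normalize $T$. In case (A) the odd primitive $g$ is unique, so $T$ is unique and therefore real. All periods of $\omega$ vanish, so no wave is periodic. We call this the \emph{algebraic type}.

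In case (E) the possible values of $k$, together with $0$, form an additive group. Every period $\Pi$ of $\omega$ satisfies $k\Pi\in2\pi i\Z$. The poles of $\omega$ are simple, so a solitary wave or kink ends at a double zero of $P$, where $\omega$ has a real nonzero residue. A periodic wave gives a real nonzero period instead. The group is therefore cyclic, and there are two possibilities:
\begin{itemize}
\item \emph{Hyperbolic type.} A generator is $k>0$, and all waves are solitary or kinks.
\item \emph{Trigonometric type.} A generator is $k=i\kappa$, $\kappa>0$, and all waves are periodic.
\end{itemize}
We use this generator unless stated otherwise. Then $T$ is unique up to sign. It is real, because it equals $\pm1$ at a real simple zero of $P$. We call $N=\deg T$ the \emph{degree}. Integrating (A) or (E) along a wave gives \eqref{three}.

Call $0$ the \emph{end value} in case (A), and $\pm1$ the end values in case (E).

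\begin{Le}\label{loc}
{\rm (a)} Every finite critical point of $T$ other than a pole has local degree two and lies over an end value.

{\rm (b)} The simple zeros of $P$ are the finite noncritical points over end values. The multiple zeros are the poles of $T$, and in case {\rm (E)} they are double.

{\rm (c)} The value $\tau=T(\infty)$ is finite. The local degree at $\infty$ is $\ell$ if $\tau$ is an end value, and $\ell/2$ otherwise.

{\rm (d)} If a compact segment $I$ contains all finite critical values, then $T^{-1}(I)$ is connected, and each of its faces is a disc with exactly one pole.
\end{Le}

\pf Solve (A) or (E) for $P$, and let $e$ be the local degree of $T$ at a finite point. The order of $P$ there is $2-e$ over an end value and $2-2e$ over any other finite value. At a pole it is $e+2$ in case (A) and $2$ in case (E). This gives (a) and (b).

If $e$ is the local degree at $\infty$, the same calculation gives $\deg P=e+2$, $\deg P=2e+2$ and $\deg P\leq2$ in these three situations. This gives (c).

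For (d), $\C\setminus I$ is a punctured disc, and so is each of its connected finite coverings. A graph on the sphere whose faces are all discs is connected. $\Box$

\section{Exact Solutions by Using Plane Diagrams}

\subsection{Diagrams and Flat Spheres}

A \emph{diagram} on a cyclically ordered set $J$ is an involution $j\mapsto j^*$ whose chords $\{j,j^*\}$ do not cross. We draw it on the sphere as a graph with one central vertex, from which the \emph{prongs} $j\in J$ leave in order. A pair $j\neq j^*$ is closed into a \emph{loop}. A prong with $j=j^*$ is a \emph{leg} and ends at a free \emph{tip}.

Take a diagram on $\Z/\ell$ and give its edges positive lengths. Fill each face with a flat cylinder glued along its boundary walk. The cylinder is either half-infinite, or has finite height and has its free boundary folded onto a segment by a reflection. Let $w$ be the flat coordinate on a cylinder, real along the graph. The transition maps are $w\mapsto\pm w+\mathrm{const}$, so $dw^2$ is well defined.

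\begin{Le}\label{glue}
Suppose these data are invariant under $j\mapsto-j$, respectively under $j\mapsto-1-j$. Then the completed surface is a Riemann sphere with a coordinate $f$ such that the center is $f=\infty$, the symmetry is $f\mapsto\bar f$, and
$$dw^2=-df^2/P,\qquad\text{respectively}\qquad dw^2=df^2/P,\qquad P\in\mathcal P_\ell.$$
The negative real axis may be taken to leave the center along prong $0$, respectively between prongs $-1$ and $0$. With this choice the data determine the class of $P$.
\end{Le}

\pf We use the local coordinates $w^{2/\ell}$ at the center, $w^2$ at a tip or an end of a fold, and $e^{2\pi iw/L}$ at the end of an infinite cylinder of circumference $L$. This gives a compact Riemann surface of genus zero. The differential $dw^2$ has a zero of order $\ell-2$ at the center, and no other zero. Hence its poles have total order $\ell+2$.

The symmetry is an antiholomorphic involution fixing the center, so it is conjugation in a suitable coordinate $f$. Our conditions fix $f$ up to $\alpha f+\gamma$, with $\alpha>0$ and $\gamma$ real. The displayed formula defines a real polynomial $P$ of degree $\ell+2$. Along the negative axis near the center, $dw^2$ is positive, respectively negative. So $P<0$ near $-\infty$, and a choice of $\alpha$ makes the leading coefficient $B$. $\Box$

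\medskip
Symmetric diagrams are counted by paths. Suppose the prongs on the axis of symmetry are legs, and $h$ prongs lie on each side. A chord from one side to the other joins a prong to its mirror image, since otherwise it would cross its own image. Read one side in order. Write a level step for a leg, a down step for a prong joined to an earlier one on the same side, and an up step otherwise. This is a bijection onto the \emph{nonnegative paths} of $h$ steps, those that never go below their starting height. The unmatched up steps are the loops that cross the axis.

\subsection{Waves of Hyperbolic Type}

\begin{defi}\label{hd}
A hyperbolic diagram is a diagram on $\Z/\ell$ with real weights $\lambda_j>0$ such that
\begin{equation}\label{sym}
0^*=0,\qquad(-j)^*=-j^*,\qquad\lambda_j=\lambda_{j^*}=\lambda_{-j},
\end{equation}
and such that the following numbers are integers with greatest common divisor $1$:
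$$\nu_j=\lambda_j\quad(\ell\text{ odd}),\qquad \nu_j=\lambda_j-\tfrac12\big[(-1)^j+(-1)^{j^*}\big]\lambda_0\quad(\ell\text{ even}).$$
\end{defi}

\begin{thm}\label{hyp}
The classes of polynomials of hyperbolic type are in bijection with the hyperbolic diagrams, and $N=\sum_j\lambda_j$. The polynomial has one simple zero for each leg and one double zero for each face.

Its real zeros are a simple zero $b$, then double zeros $a_1<\dots<a_r$ with $r\geq1$, and then, for even $\ell$ only, a simple zero $b'$. So it carries one solitary wave of depression, $r-1$ kinks and, for even $\ell$ only, one solitary wave of elevation.
\end{thm}

\pf \textbf{(i) The graph.} Let $b$ be the least real zero of $P$. On $(-\infty,b)$ we have $P<0$, hence $|T|\leq1$. Therefore $\tau\in[-1,1]$, and $b$ is simple by Lemma \ref{loc}(b).

By Lemma \ref{loc}, $\Gamma=T^{-1}([-1,1])$ is connected and has $\ell$ prongs at $\infty$. Near each finite point it is an arc, and it ends exactly at the simple zeros of $P$. So $\Gamma$ is a diagram. Number the prongs by increasing $\arg f$, starting with $0$ for the leg $(-\infty,b]$. Conjugation acts as $j\mapsto-j$.

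Measure lengths by
$$dw^2=-k^2\frac{df^2}{P}=\frac{dT^2}{1-T^2}.$$
Let $\pi\lambda_j$ be the length of leg $j$, or half the length of the loop containing $j$. Then \eqref{sym} holds. The cosine maps $\{\mathrm{Im}\,w>0\}/2\pi\Z$ isometrically onto $\C\setminus[-1,1]$. Hence each face, with its pole removed, is a half-infinite cylinder. By Lemma \ref{glue} the weighted diagram determines the class of $P$. Equivalent polynomials give the same weighted diagram.

\smallskip
\textbf{(ii) Which weights occur.} Take any weighted diagram satisfying \eqref{sym}. Attach half-infinite cylinders, and let $P$ be given by Lemma \ref{glue}. We ask when (E) has a nonconstant rational solution with $k=1$.

Such a solution is locally $\cos(w-w_0)$. After a change of sign it equals $1$ at the tip of leg $0$. Let $\sigma$ be the distance from the center. Consecutive prongs meet at the angle $\pi$, so continuation around the center gives
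$$T=\cos\big(\pi\lambda_0-(-1)^j\sigma\big)\quad\text{on prong }j,\qquad j=0,1,\dots,\ell-1.$$
This function is single-valued near the center if and only if $\ell$ is even or $\lambda_0\in\Z$. It is then single-valued near all of $\Gamma$ if and only if, for every $j$,
$$\cos\big(\pi\lambda_0-(-1)^j\sigma\big)\equiv\cos\big(\pi\lambda_0-(-1)^{j^*}(2\pi\lambda_j-\sigma)\big).$$
For a leg this says that $T$ is even about the tip. For a loop it says that the continuations from its two ends agree. The identity holds exactly when $\lambda_j-\frac12[(-1)^j+(-1)^{j^*}]\lambda_0\in\Z$. For either parity of $\ell$, the conditions together say that all $\nu_j$ are integers.

Suppose they are. Near the boundary of a cylinder, $T=\cos(w-w_0)$ is single-valued, so the circumference lies in $2\pi\Z$. Then $T$ extends over the cylinder, with a pole at its end. Thus $T$ is rational and solves (E).

\smallskip
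\textbf{(iii) The waves.} The tip $b$ of leg $0$ is a simple zero. To its right we have $P>0$, and $T=\cosh\int_b^f df/\sqrt P$ increases from $1$. Since $|T|\leq1$ at simple zeros and at $\infty$, it first meets a pole $a_1$. So $(b,a_1)$ carries a solitary wave, and $P$ is of hyperbolic type.

A real simple zero is the tip of a leg with $j=-j$, so $j=0$ or $j=\ell/2$. For even $\ell$, $P<0$ near $+\infty$, and the greatest real zero is simple as in (i). All other real zeros are double.

\smallskip
\textbf{(iv) The degree.} Replacing $k$ by $k/d$ divides all weights by $d$. By (ii), $k$ is the generator exactly when the $\nu_j$ have no common factor. Finally, $\Gamma$ covers a segment of length $\pi$ exactly $N$ times, so $N=\sum\lambda_j$. $\Box$

\medskip
Let $\ell=2h+1$, and let $A_\ell(N)$ be the number of classes of degree $N$. By the ballot formula, the number of nonnegative paths with $h$ steps, of which $i$ are down steps, is
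$$W_{h,i}=\sum_{v=2i}^{h}\binom hv\left[\binom vi-\binom v{i-1}\right].$$
Leg $0$ contributes $\lambda_0$ to $N$. A level step or an unmatched up step contributes twice its weight, and a matched pair contributes four times its weight. Every positive integer weighting is a unique multiple of a coprime one. Therefore
\begin{equation}\label{count}
\sum_{N\geq1}A_\ell(N)\frac{z^N}{1-z^N}=\frac z{1-z}\sum_{0\leq i\leq h/2}W_{h,i}\Big(\frac{z^2}{1-z^2}\Big)^{h-2i}\Big(\frac{z^4}{1-z^4}\Big)^{i}.
\end{equation}
There are infinitely many classes: take only legs, any $\lambda_0\in\mathbb N$, and all other weights equal to $1$.

For even $\ell$, fixing the involution and the $\nu_j$ leaves $\lambda_0$ free in an open interval. Since $N=\sum\nu_j$ and $|\nu_j|<2N$, each degree consists of finitely many one-parameter families.

\subsection{Waves of Algebraic Type}

\begin{defi}
Let $\ell=2m$. An algebraic diagram is a diagram on the even residues or on the odd residues modulo $\ell$, with each leg marked short or long. It must be invariant under $j\mapsto-j$. It must also contain a short leg with $j=-j$ or a loop $\{j,-j\}$.
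\end{defi}

\begin{thm}\label{alg}
For odd $\ell$ there is no wave of algebraic type. For $\ell=2m$ the classes of polynomials of algebraic type are in bijection with the algebraic diagrams. They carry exactly $\binom m{\lfloor m/2\rfloor}$ solitary waves of depression and equally many of elevation.
\end{thm}

\pf Suppose $\tau=0$. Then the only critical values are $0$ and $\infty$, so $T$ has one zero and one pole. Hence $P=B(f-a)^{\ell+2}$, which carries no wave. So $\tau\neq0$, and $\ell=2m$ by Lemma \ref{loc}(c). Since $P<0$ near $-\infty$, we have $\tau<0$.

The graph $\Gamma=T^{-1}([\tau,0])$ is connected. From $T=\tau+\beta f^{-m}+\cdots$ with real $\beta\neq0$, its prongs at $\infty$ have the directions $\arg f=\pi+\pi j/m$, with all $j$ even or all $j$ odd. Each prong runs to a zero of $T$. If the zero is simple, the prong ends there and is a short leg. If it is double, the arc continues to a point over $\tau$. That point is either $\infty$, giving a loop, or a noncritical point, giving a long leg. Conjugation acts as $j\mapsto-j$.

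For the converse we use Riemann's existence theorem in the following form \cite{LZ}. Every connected bicolored graph on the sphere is $S^{-1}([0,1])$ for a rational function $S$ with critical values in $\{0,1,\infty\}$. Each isomorphism of such embedded graphs is induced by a unique conformal map that preserves $S$. If it reverses orientation, it is induced by a unique anticonformal map that takes $S$ to $\bar S$.

Given a symmetric diagram with marked legs, place the center and the tips of long legs over $1$. Place the tips of short legs, and the midpoints of loops and of long legs, over $0$. Choose $f$ so that the center is $\infty$, the symmetry is conjugation, and the prongs have the above directions. Then $S$ is real, and $f$ is fixed up to $\alpha f+\gamma$ with $\alpha>0$ and $\gamma$ real. Put $T=-S$. The orders computed in Lemma \ref{loc} show that $P=4T/T_f^2$ is a polynomial of degree $\ell+2$. It is negative near $\pm\infty$, so the diagram determines exactly one class in $\mathcal P_\ell$.

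This class carries a wave if and only if $T>0$ somewhere on the real line. Since $T=\xi^2$ along a wave, this happens exactly when $T$ has a real simple zero, or a real double zero that is a local minimum. The first is the tip of a short leg with $j=-j$, and gives a solitary wave. At the second $\Gamma$ crosses the real axis, so it is the midpoint of a loop $\{j,-j\}$, and gives a kink. This proves the bijection.

A wave of depression occurs exactly when $0$ is a short leg. There are then $h=\lfloor(m-1)/2\rfloor$ prongs on each side, and the paths have two kinds of level step. Replace up, down and the two level steps by $UU$, $DD$, $UD$ and $DU$, and prefix one $U$. This gives each nonnegative path of $2h+1$ steps $U,D$ exactly once. There are $\binom{2h+1}h$ such paths. For even $m$ the prong $j=m$ is a leg of either kind, which doubles the count. In both cases the total is $\binom m{\lfloor m/2\rfloor}$. The map $f\mapsto-f$ exchanges depression and elevation. $\Box$

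\subsection{Waves of Trigonometric Type}

In a diagram on $\Z/\ell$ without legs, every chord joins labels of opposite parity. So there are exactly two ways to call its faces \emph{inner} and \emph{outer} such that each loop separates the two kinds.

\begin{defi}
A trigonometric diagram consists of a diagram on $\Z/\ell$ without legs, one of these two choices, a length in $2\pi\mathbb N$ for each loop, and a set of inner faces called folded. On the boundary walk of each folded face two diametrically opposite points are marked, at distances in $\pi\Z$ from the corners. We require:

{\rm (a)} the data are invariant under $j\mapsto-1-j$;

{\rm (b)} this symmetry fixes both marked points of at least one folded face;

{\rm (c)} the data do not arise from other data of this kind by multiplying all lengths by an integer $d\geq2$.
\end{defi}

Such diagrams exist for every even $\ell$. For example, take the loops $\{j,-1-j\}$, all of length $2\pi$, and fold the face bounded by $\{-1,0\}$ alone.

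\begin{thm}\label{trig}
For odd $\ell$ no periodic wave has closed form. For even $\ell$ the classes of polynomials of trigonometric type are in bijection with the pairs consisting of a trigonometric diagram and a number $\eta>0$.
\end{thm}

\pf The range of a periodic wave lies in $T^{-1}([-1,1])$. By Lemma \ref{loc}(a),(b) it is a whole component of this set, and it does not contain $\infty$. By Lemma \ref{loc}(d) this forces $\tau\notin[-1,1]$, and so $\ell$ is even. Choose the sign of $T$ so that $\tau=\cosh\eta$ with $\eta>0$.

Use $dw^2=\kappa^2df^2/P=dT^2/(1-T^2)$, and let $E$ be the ellipse $\cos(\mathbb R+i\eta)$. The only critical point over $E$ is $\infty$. Hence the component $\Gamma$ of $T^{-1}(E)$ through $\infty$ consists of $\ell/2$ loops, with lengths in $2\pi\mathbb N$. Its prongs have the directions $\arg f=\pi+(2j+1)\pi/\ell$, and conjugation acts as $j\mapsto-1-j$. Call a face inner or outer according to the side of $E$ to which it is mapped near its boundary.

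An outer face covers the exterior of $E$, branched at most over $\infty$. So it is a half-infinite cylinder. An inner face begins with a cylinder of height $\eta$, which covers the ring between $E$ and $[-1,1]$. This cylinder ends on a component of $T^{-1}([-1,1])$, which is an arc or a circle.
\begin{itemize}
\item If it is an arc, the cylinder is folded onto it. The ends of the arc lie over $\pm1$. The two boundary points at distance $\eta$ from them lie over $\pm\tau$, and we mark these.
\item If it is a circle, its far side does not meet the connected graph $\Gamma$. The cylinder then continues over the ring, over $E$ and over the exterior of $E$, with no critical point before the pole. So it is half-infinite.
\end{itemize}
Periodic waves correspond to folds lying on the real axis, which gives (b). By Lemma \ref{glue}, the data and $\eta$ determine the class of $P$.

Conversely, take data satisfying (a) and (b). Glue folded cylinders of height $\eta$ into the folded faces, with the ends of each fold facing the marked points. Glue half-infinite cylinders into the other faces. On each cylinder take $w=0$ at a corner and $\mathrm{Im}\,w\geq0$. Put
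$$T=\cos(w+i\eta)\ \text{ on outer faces},\qquad T=\cos(w-i\eta)\ \text{ on inner faces}.$$
Across a loop the transition is $w\mapsto-w$ modulo $2\pi$. Across a fold it is $w-i\eta\mapsto-(w-i\eta)$ modulo $2\pi$. So $T$ is meromorphic on the sphere, and it solves (E) with $k=i$ for the polynomial of Lemma \ref{glue}. By (b) some fold is a real interval between simple zeros with $P>0$, so there is a periodic wave.

Replacing $\kappa$ by $d\kappa$ keeps $\Gamma$ and multiplies all lengths and $\eta$ by $d$. Hence (c) says exactly that $i\kappa$ is the generator. $\Box$

\medskip
Proposition \ref{crit} and the results of this section prove Theorem \ref{main}.

\section{All Closed-Form Waves for $\ell=3$}

For $\ell=3$ the weights are $\lambda_0=p$ and $\lambda_{\pm1}=q$, where $p,q$ are coprime positive integers, and $N=p+2q$. For $N\geq3$ there are $\varphi(N)/2$ such pairs, where $\varphi$ is Euler's function. The prongs $\pm1$ are either two legs or one loop. Hence \emph{there are exactly $\varphi(N)$ closed-form solitary waves of degree $N$}. They form the two cases below.

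\medskip
\noindent\textbf{Case 1. Three legs.} Here $P$ has one double zero, which we place at $0$, one real simple zero and two nonreal ones. Put $S=(T+1)/2$. The solitary wave is
$$S(f)=\cosh^2(k\xi/2),\qquad b\leq f<0,$$
and (E) becomes $PS_f^2=k^2S(S-1)$. The table lists all members with $N\leq5$.
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
(p,q)&P(f)&S(f)&k^2\\ \hline
(1,1)&\frac12f^2(f^3+1)&-\dfrac1{f^3}&\frac92\\
(2,1)&\frac18f^2(4f+3)(f^2-2f+3)&\dfrac{f^4+4f+3}{f^4}&18\\
(3,1)&\frac1{24}f^2(12f^3-8f^2+4f+1)&-\dfrac{(5f+1)^2}{108f^5}&\frac{25}{24}\\
(1,2)&\frac1{240}f^2(3f+1)(40f^2-5f+1)&-\dfrac{40f^2-5f+1}{1728f^5}&\frac5{48}
\end{array}
$$
The last three rows are checked with the identities
\begin{align*}
f^4+4f+3&=(f+1)^2(f^2-2f+3),\\
108f^5+(5f+1)^2&=(3f+1)^2(12f^3-8f^2+4f+1),\\
1728f^5+40f^2-5f+1&=(3f+1)(24f^2-4f+1)^2.
\end{align*}
The first row is the $\mathrm{sech}^{2/3}$ wave of \cite{GP2}. It is the only member of this infinite family for which $P$ is a binomial. As polynomials in $1/f$, the functions $S$ are Shabat polynomials of trees with three branches \cite{Pak,LZ}. Related elementary elliptic integrals are studied in \cite{Asai}.

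\medskip
\noindent\textbf{Case 2. One leg and one loop.} Here $P=\frac12(f-b)(f-a_1)^2(f-a_2)^2$. Both faces are symmetric, so $a_1$ and $a_2$ are real. Their circumferences are $2\pi(p+q)$ and $2\pi q$. These are proportional to the absolute values of the residues of $\omega$, hence to $(a_i-b)^{-1/2}$. Up to equivalence, therefore,
$$P=\tfrac12f\,(f-q^2)^2\big(f-(p+q)^2\big)^2 .$$
With $f=z^2$, integration gives
$$\left|\frac{q+z}{q-z}\right|^{p+q}\left(\frac{p+q-z}{p+q+z}\right)^{q}=e^{k\xi},\qquad k=\frac{pq(p+q)(p+2q)}{\sqrt2}.$$
The range $|z|<q$ is the solitary wave, and $q<z<p+q$ is a kink. A similar rationality condition appears for the kinks in \cite{GMB}.

\medskip
Chebyshev's method asks for less than closed form: only that $\xi$ be an elementary function of $f$. For $\ell\leq4$ this question is also settled.

\begin{pro}\label{quad}
Let $\ell=3$ or $4$, and let $P$ carry a wave. Then $\int df/\sqrt P$ is elementary if and only if $P$ has at most two distinct zeros of odd multiplicity, or $P$ occurs in Theorem \ref{hyp}, \ref{alg} or \ref{trig}.
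\end{pro}

\pf In the first case $C$ has genus zero. In the second, $\omega=dg$ or $k\omega=dR/R$. So both conditions are sufficient.

Now let $P$ have more than two distinct zeros of odd multiplicity. Since $\deg P\leq6$, it has at most one multiple zero, which is double or triple. If the integral is elementary, Liouville's theorem \cite{Ros2} gives
$$\omega=dg+\sum c_i\,dR_i/R_i,$$
with $g,R_i$ meromorphic on $C$ and the constants $c_i$ linearly independent over $\mathbb Q$. Each zero or pole of an $R_i$ is then a point where $\omega$ has nonzero residue.

Without a double zero, $\omega$ has at most one pole, hence no residues, and $\omega=dg$. With a double zero, $\omega$ has exactly two poles, both simple. Then $g$ is constant, and the forms $dR_i/R_i$ are proportional. In both cases the wave has closed form. $\Box$

\medskip
Proposition 2.1 of \cite{GP2} lists five patterns of real zeros that may give solitary waves for $\ell=3$. For each of them we now have a complete answer.
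\begin{center}
\begin{tabular}{l|l|l}
Real zeros of $P$&Elementary quadrature&Closed form\\ \hline
one double, three simple&never&never\\
two double, one simple&always&exactly Case 2\\
one triple, two simple&never&never\\
one quadruple, one simple&always&never\\
one double, one simple&exactly Case 1&exactly Case 1
\end{tabular}
\end{center}

It remains to ask when the algebraic equation for $f$ can be solved by radicals. The following is proved in Appendix B.

\begin{pro}\label{rad}
If a wave of hyperbolic or trigonometric type lies in a radical extension of $\C(e^{k\xi})$, then $N\leq2\ell$. Hence for odd $\ell$ there are only finitely many such waves. For $\ell=3$ this happens if and only if $N\leq4$, which gives exactly four solitary waves.
\end{pro}

\section{Conclusion}

We have classified the bounded Liouvillian traveling waves of the degenerate coupled $\ell$-KdV equation for every $\ell\geq3$. All of them are elementary, and the parity of $\ell$ determines which types occur. For $\ell=3$ the explicit solitary wave given by Chebyshev's theorem is the first member of one of two infinite families, and there are no others.

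Two questions are not treated here. One is the classification of the periodic waves that require elliptic functions. The other is the classification, for $\ell\geq5$, of the elementary quadratures whose inverse is not Liouvillian.

\bigskip
\noindent\textbf{APPENDIX A. Closed Form Implies $\omega=dg$ or $k\omega=dR/R$}

\smallskip
The argument follows the method of \cite{Ros,NPT}. Write $\partial=d/d\xi$. Choose $i$ so that $f$ is transcendental over $K=K_i$ and algebraic over $K_{i+1}$. The generator $\theta$ of this step is transcendental over $K$. It satisfies $\partial\theta=a\zeta$ with $a\in K$, where $\zeta=1$, or $\zeta=\theta$, or, in an elliptic step, $\zeta^2=4\theta^3-g_2\theta-g_3$.

The field $F=K(f,f')$ is the function field of $C$ over $K$, and $L=K_{i+1}(f,f')$ is a finite extension of $F$. Let $D$ be the $K$-linear derivation of $L$ with $Df=f'$. Then $Df'=P_f/2=f''$. The derivation $[\partial,D]$ vanishes on $K$ and on $f$, hence on $L$. Since $\zeta$ is algebraic over $\C(\theta)$, we also have $\partial\zeta\,D\theta=D\zeta\,\partial\theta$. Therefore
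$$\partial(D\theta/\zeta)=D(\partial\theta/\zeta)=Da=0.$$
So $D\theta=\mu\zeta$ with $\mu\in\C$, and $\mu\neq0$ because $D\neq0$.

In an elliptic step this says that $d\theta/\zeta=\mu\omega$ as differentials of $L$ over $K$. Then $\omega$ has no poles. This is impossible for a solitary wave or kink, since $\omega$ has a pole over each multiple zero of $P$.

In the other two cases let $e=[L:F]$. The trace of $\theta$ to $F$, respectively its norm, satisfies $Dg=e\mu$, respectively $DR=e\mu R$. Write this element as $(U_0+U_1f')/U_2$ with $U_0,U_1,U_2\in K[f]$. Consider the $\C$-algebra generated by their coefficients and by the inverses of the nonzero coefficients. By the Nullstellensatz it has a homomorphism to $\C$. The derivation $D$ is defined over $\C$, so this homomorphism preserves the identity. We obtain a meromorphic function on $C$ with $dg=e\mu\,\omega$, respectively $dR/R=e\mu\,\omega$. Dividing $g$ by $e\mu$, or taking $k=e\mu$, completes the proof. $\Box$

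\bigskip
\noindent\textbf{APPENDIX B. Proof of Proposition \ref{rad}}

\smallskip
The field $\C(e^{k\xi})$ is quadratic over $\C(\cosh k\xi)$. So the wave is given by radicals if and only if the monodromy group of $T$ is solvable. Write $T=T_1\circ T_2$, with $T_1$ indecomposable of degree $N_1\geq2$. The monodromy group of $T_1$ is primitive and is a quotient of that of $T$. Put $\Omega=dT_1^2/(T_1^2-1)$, so that $T_2^*\Omega=k^2df^2/P$.

We first show that $\Omega$ has a zero. It has double poles at the poles of $T_1$, and its other poles are simple. Without a zero, its poles would have total order four. Two double poles would make $\Omega$, and hence $P$, a square. One double and two simple poles would give $\Omega=N_1^2dz^2/(z^2-1)$ in a suitable coordinate $z$. Then $z=T_2(f)$ would solve (E) with $k/N_1$, contrary to the choice of $k$.

Let $z_0$ be a zero of $\Omega$, of order $\ell_1-2\geq1$. Under pullback, the order plus two is multiplied by the local degree. The only zero of $df^2/P$ is $\infty$, of order $\ell-2$. Hence $z_0$ is the only zero of $\Omega$, its only preimage is $\infty$, and $\ell=\ell_1\deg T_2$.

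Let $\rho$ be the local monodromy of $T_1$ around $\tau=T_1(z_0)$. If $\tau\neq\pm1$, then $\rho$ is a single cycle of length $\ell_1/2\geq2$. If $\tau=\pm1$, it has one cycle of length $\ell_1$, and its other cycles have length at most two. So $\rho$ or $\rho^2$ is a nontrivial permutation that moves at most $\ell_1$ points.

A solvable primitive group acts by affine maps on a finite vector space \cite{DM}. Each of its nontrivial elements therefore moves at least half of the points. This gives $N_1\leq2\ell_1$, and so $N\leq2\ell$.

For $\ell=3$ we have $\ell_1=3$ and $N=N_1$, and $\rho^2$ is a $3$-cycle. By Jordan's theorem, a primitive group with a $3$-cycle contains the alternating group \cite{DM}. It is thus solvable exactly when $N\leq4$. The number of solitary waves with $N\leq4$ is $\varphi(3)+\varphi(4)=4$. $\Box$

\end{document}
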